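\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Convolution algebras derived from Lorentz cones]{Convolution algebras for
Heckman-Opdam polynomials of type $BC_2$ with three continuous multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

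\begin{document}

\begin{abstract}
We prove a positive product formula for the Heckman-Opdam polynomials of type $BC_2$
whenever the multiplicities of the short, long and middle roots satisfy
$m_1\ge m_3\ge m_2+1$ and $m_2\notin(0,1)$. In rank two, this extends the three half-lines of
multiplicities found by Remling and R\"osler to a three-dimensional region. The
generalized translation is constructed explicitly from Dirichlet distributions on two
Lorentz cones of different dimensions. We also show that positivity forces $m_2\le m_3$
in every rank $q\ge2$. For $BC_2$, our results decide the existence of a positive product
formula outside the two strips $0<m_2<1$ and $0\le m_3-m_2<1$.
\end{abstract}

\maketitle

\section{Introduction}

For root systems of higher rank, it is not known in general which multiplicities give
the Heckman-Opdam polynomials a product formula with positive measures. In rank one
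this was decided by Gasper \cite{Ga72}, and Koornwinder \cite{Ko74} found an explicit
formula in which both parameters vary continuously. The root system $BC_q$, $q\ge 2$,
carries three multiplicities $m=(m_1,m_2,m_3)$, attached to the roots $\pm e_i$,
$\pm2e_i$ and $\pm e_i\pm e_j$. Building on \cite{Ro10}, Remling and R\"osler \cite{RR15}
obtained a positive product formula for
\begin{equation}\label{RR}
m_3\in\{1,2,4\},\qquad m_2=m_3-1,\qquad m_1>(q-1)m_3 .
\end{equation}
Their proof starts from Grassmannians over $\RR,\mathbb C,\mathbb H$, and the field
fixes both $m_2$ and $m_3$. For $m_3=2$, R\"osler and Voit \cite{RV16} studied formulas
with a second continuous parameter, but left their positivity open; see \cite{Vo15} for
the non-compact case. Positive product formulas are also known for some other families
in two variables, see Koornwinder and Schwartz \cite{KS97} and, for type $A_2$, Bakry and
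Zribi \cite{BZ15}. For the polynomials of type $BC_2$, which go back to Koornwinder
\cite{Ko74b}, we know of no earlier positivity result on an open set of multiplicities.

In this paper all three multiplicities vary continuously. For $q=2$ and
$m_2\in\{0\}\cup[1,\infty)$, we prove that there is a positive product formula if
\begin{equation}\label{range}
m_1\ge m_3\ge m_2+1,\qquad\text{or if}\qquad m_1=0,\ \ m_3\ge m_2
\end{equation}
(Theorem \ref{main}). The half-lines \eqref{RR} lie in the face $m_3=m_2+1$ of the first
region. In the opposite direction, we show for all $q\ge 2$ and $m_3>0$ that positivity requires
\begin{equation}\label{nec}
m_2\le m_3\qquad\text{and}\qquad m_1/m_3\in\{0,1,\dots,q-2\}\cup[q-1,\infty)
\end{equation}
(Theorem \ref{necessary}). We expect that \eqref{nec} is also sufficient for $q=2$, but
we have not been able to prove this. The undecided multiplicities all lie in the strips
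$0<m_2<1$ and $m_2\le m_3<m_2+1$.

Multiplicities of symmetric spaces are too sparse for an interpolation in three
parameters. We use instead the principle of Carlen, Geronimo and Loss \cite{CGL11}, also
employed in \cite{BZ15}, which identifies a generalized translation by symmetry and
triangularity. We first construct an exchangeable pair of points in the Lorentz cone of dimension
$m_2+3$. The main step is to reweight this pair and move it to the Lorentz cone
of dimension $m_3+2$ in such a way that conditional expectations remain polynomial. A
further beta variable then introduces $m_1$. As in \cite{Ro07,Ro10,RR15}, the dimensions are
finally turned into continuous parameters.

Section \ref{sec_jacobi} fixes notation for the Jacobi polynomials, and Section
\ref{sec_cones} collects what we need about Lorentz cones. The product formula is proved
in Section \ref{sec_product} and the conditions \eqref{nec} in Section \ref{sec_nec}.
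Section \ref{sec_conv} describes the resulting convolution algebras.

\section{Fundamentals of Jacobi polynomials of type $BC$}\label{sec_jacobi}

We refer to \cite{HS94} and \cite[Section 2]{RR15} for background. Throughout,
$q\ge2$, $m_1,m_2\ge0$ and $m_3>0$. We put
\begin{gather*}
\theta=\frac{m_3}2,\qquad \alpha=\frac{m_1+m_2-1}2,\qquad \beta=\frac{m_2-1}2,\\
a=\alpha+1+(q-1)\theta,\qquad b=\beta+1+(q-1)\theta .
\end{gather*}
For points $x,y,z$ of the alcove $A_0=\{x\in\RR^q:\frac\pi2\ge x_1\ge\dots\ge x_q\ge0\}$
we write $X_i=\cos^2x_i$, $Y_i=\cos^2y_i$, $Z_i=\cos^2z_i$, and
$\underline x=\diag(x_1,\dots,x_q)$. The real invariant trigonometric polynomials form the
algebra $\cS$ of symmetric polynomials in $X$. For $A,B>-1$ and $C\ge0$, let $J(A,B,C)$ be
the probability measure on $[0,1]^q$ with density proportional to
\[
\prod_i X_i^A(1-X_i)^B\,|\Delta(X)|^C,\qquad \Delta(X)=\prod_{i<j}(X_i-X_j).
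\]
The normalized Heckman-Opdam weight $\omega_m$ on $A_0$ corresponds to $J(\beta,\alpha,m_3)$.

For partitions with at most $q$ parts, write $\mu\le\kappa$ if
$\mu_1+\dots+\mu_r\le\kappa_1+\dots+\kappa_r$ for all $r$. Let $\deg_r$ denote the joint
degree in $X_1,\dots,X_r$, and put
\[
\cS_\kappa=\{f\in\cS:\deg_rf\le\kappa_1+\dots+\kappa_r\text{ for all }r\},\qquad
\cS_{<\kappa}=\sum_{\mu<\kappa}\cS_\mu .
\]
From now on $e_k$ is the $k$-th elementary symmetric polynomial, so that
$\deg_re_k=\min(k,r)$. The space $\cS_\kappa$ is spanned by the products of the $e_k$ which
it contains. The Jacobi polynomial $R_\kappa$, denoted $R_{2\kappa}$ in \cite{RR15}, is the unique
element of $\cS_\kappa$ which is orthogonal to $\cS_{<\kappa}$ in $L^2(\omega_m)$ and equals $1$ at $x=0$.
It is an eigenfunction of
\begin{equation}\label{D}
\mathcal D=\sum_i\Bigl(X_i(1-X_i)\partial_i^2+\bigl(\beta+1-(\alpha+\beta+2)X_i\bigr)\partial_i\Bigr)
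+2\theta\sum_{i\ne j}\frac{X_i(1-X_i)}{X_i-X_j}\,\partial_i .
\end{equation}
The coefficients of $R_\kappa$ are rational in $m$ and continuous on our parameter range.
By expansion in the $R_\kappa$ and analytic continuation, it follows that the integral of a
symmetric polynomial against $J(A,B,C)$ is a rational function of $A,B,C$.

\begin{definition}
For $y\in A_0$, the translation $\tau_y$ is the linear operator on $\cS$ with
$\tau_yR_\kappa=R_\kappa(y)R_\kappa$. We say that $m$ admits a \emph{positive product formula} if for all
$x,y\in A_0$ there is a probability measure $\delta_x*\delta_y$ on $A_0$ such that
\[
R_\kappa(x)R_\kappa(y)=\int_{A_0}R_\kappa\,d(\delta_x*\delta_y)\qquad\text{for all }\kappa .
\]
\end{definition}

Since $\cS$ is dense in $C(A_0)$ and $\tau_y1=1$, the Riesz representation theorem shows that this is
equivalent to
\begin{equation}\label{dual}
\int_{A_0} g\,\tau_yf\,d\omega_m\ge0\qquad\text{for all $y$ and all $f,g\in\cS$ with $f,g\ge0$ on $A_0$.}
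\end{equation}
In particular, the set of such $m$ is closed in our parameter range. The next lemma is the
principle of \cite{CGL11} in the form we need.

\begin{lemma}\label{CGL}
Let $\cT$ be a linear operator on $\{f\in\cS:\deg f\le l\}$ which is symmetric in
$L^2(\omega_m)$, preserves each $\cS_\kappa$ with $|\kappa|\le l$, and satisfies
$\cT f(0)=f(y)$ for all $f$. Then $\cT=\tau_y$ on this space.
\end{lemma}

\begin{proof}
$\cT$ preserves the orthogonal complement $\RR R_\kappa$ of $\cS_{<\kappa}$ in $\cS_\kappa$.
Evaluation at $x=0$ shows that the eigenvalue is $R_\kappa(y)$.
\end{proof}

\section{Lorentz cones and their Dirichlet distributions}\label{sec_cones}

The standard reference for this section is \cite{FK94}. For an integer $d\ge1$, let $V_d$ be
the space of formal symmetric $2\times2$ matrices $T$ with entries $T_{11},T_{22}\in\RR$ and
$T_{12}\in\RR^d$. Put
\[
\tr T=T_{11}+T_{22},\qquad \det T=T_{11}T_{22}-|T_{12}|^2,\qquad
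\vec T=(T_{11}-T_{22},2T_{12})\in\RR^{d+1}.
\]
We write $T=[\tr T,\vec T\,]$ and number the coordinates of $\RR^{d+1}$ from $0$ to $d$. The
eigenvalues of $T$ are $(\tr T\pm|\vec T|)/2$. Let $\langle\cdot,\cdot\rangle$ be the symmetric
bilinear form with $\langle T,T\rangle=\det T$; Euclidean inner products are written with a dot.

The Lorentz cone $\Omega$ consists of the $T$ with positive eigenvalues. Its linear
automorphism group $G$ acts transitively on $\Omega$ and preserves $\langle\cdot,\cdot\rangle$ up to
positive factors. The stabilizer of the unit matrix $I$ is $O(d+1)$, acting on $\vec T$.
For $S\in\Omega$, we denote by $g_S$ an element of $G$ with $g_SI=S$, chosen measurably. For
$s=\diag(s_1,s_2)$ with $s_i>0$, the map $T\mapsto sTs$ with entries $s_is_jT_{ij}$ belongs to $G$.
Accordingly, we give $T_{11}$, $T_{22}$ and the coordinates of $T_{12}$ the \emph{weights}
$(1,0)$, $(0,1)$ and $(\frac12,\frac12)$, and extend weights additively to monomials in one or several
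matrix variables. A $G$-equivariant linear map between spaces of polynomials preserves weights.

Let $k\ge 2$ and $c_1,\dots,c_k\ge d/2$. Take independent standard Wishart variables $W_i$ on
$\overline\Omega$ with shape parameters $c_i$, and let $S$ be their sum. Then the tuple
$(g_S^{-1}W_i)_i$ is independent of $S$, and its law is $O(d+1)$-invariant and does not depend on the choice of
$g_S$. This law is the Dirichlet distribution $D_d(c_1,\dots,c_k)$. We use the following
properties, see \cite[Chapter VII]{FK94} and \cite{CL96}. The third follows by applying the
independence statement to each block.

\begin{itemize}
\item[(D1)] If $c_1,c_2>d/2$, the law $B_d(c_1,c_2)$ of the first component of $D_d(c_1,c_2)$
has density proportional to $(\det T)^{c_1-d/2-1}\det(I-T)^{c_2-d/2-1}$ on $\Omega\cap(I-\Omega)$.
The eigenvalues have law $J(c_1-\frac d2-1,c_2-\frac d2-1,d)$.
\item[(D2)] $D_d(\frac d2,\frac d2)$ is the law of $([1,\eta],[1,-\eta])$ with $\eta$ uniform on $\mathbb S^d$.
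\item[(D3)] If the components of a Dirichlet tuple are grouped into blocks, the block sums $S_j$
form a Dirichlet tuple with the summed parameters. The blocks, transformed by $g_{S_j}^{-1}$, are Dirichlet
tuples which are independent of each other and of the sums.
\end{itemize}

The polynomials on $V_d$ are spanned by the functions
\begin{equation}\label{basis}
f(T)=(\tr T)^i(\det T)^p\,\psi(\vec T),\qquad \psi\text{ harmonic and homogeneous of degree }j.
\end{equation}
We give \eqref{basis} the \emph{label} $(i+p+j,p)$. Let $\cP_\kappa$ and $\cP_{<\kappa}$ be the spans of
the functions with label $\le\kappa$ and $<\kappa$, respectively. Equivalently, $\cP_\kappa$ is spanned by the
products $(\det T)^pg(T)$ with $g$ homogeneous of degree $r$ and $(p+r,p)\le\kappa$.

Let $\Box$ be the Laplacian of the form $\langle\cdot,\cdot\rangle$. For $S\in V_d$ define
\[
\cL_Sf(T)=2f''(T)(T,U)-\langle T,U\rangle\,\Box f(T)+2b\,f'(T)(U-T),\qquad U=S-T .
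\]
This operator depends polynomially on $S$, and
\begin{equation}\label{cov}
(\cL_{gS}f)\circ g=\cL_S(f\circ g)\qquad(g\in G).
\end{equation}

\begin{lemma}\label{Llemma}
Let $b>d/2+2$. Then $\cL_I$ is symmetric on polynomials with respect to $B_d(b,b)$, and
$(\cL_I+2\varepsilon_\kappa)\cP_\kappa\subset\cP_{<\kappa}$, where
$\varepsilon_\kappa=\kappa_1^2+\kappa_2^2+(2b-1)|\kappa|-d\kappa_2$.
\end{lemma}

\begin{proof}
The tensor of second order coefficients is
$\mathcal A=T\otimes U+U\otimes T-\langle T,U\rangle\langle\cdot,\cdot\rangle^{-1}$. It maps the differentials of
$\det T$ and $\det U$ to $2(\det T)U$ and $-2(\det U)T$, and its divergence is $(d+2)(U-T)$. Hence
$\cL_If=\rho^{-1}\operatorname{div}(\rho\mathcal Af')$ with $\rho=(\det T\det U)^{b-d/2-1}$. As $\rho$ vanishes on the
boundary, $\cL_I$ is symmetric.

Let $f=(\det T)^pg$ with $g$ homogeneous of degree $r$, and $\kappa=(p+r,p)$. In terms of the Euler operator $E$
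we have $\cL_0=-2E(E-1)-4bE+(\det T)\Box$. Further,
\[
(\det T)\Box f=4p(p+r+d/2)f+(\det T)^{p+1}\Box g .
\]
Thus $(\cL_0+2\varepsilon_\kappa)f\in\cP_{<\kappa}$. The polynomial $(\cL_I-\cL_0)f$ is homogeneous of degree
$|\kappa|-1$, and for $p\ge1$ it is divisible by $(\det T)^{p-1}$ by the first property of $\mathcal A$. So it lies in $\cP_{<\kappa}$ too.
\end{proof}

\section{A product formula in rank two}\label{sec_product}

In this section $q=2$. We regard elements of $\cS$ also as functions of the eigenvalues of $T\in V_d$.
Fix $y\in A_0$ and a degree bound $l$. We first assume that
\[
n:=m_2+1,\qquad d:=m_3
\]
are integers, so that $b=(n+d)/2$ and
$\varepsilon_\kappa=\kappa_1^2+\kappa_2^2+(n-1)|\kappa|+d\kappa_1$. We call $(n,d)$ \emph{admissible} if
$n>2l+4$, if $2\nu:=d-n$ is a positive multiple of $2^n$, and if the $\varepsilon_\kappa$ with $|\kappa|\le l$ are
distinct. For given $n$, the last condition holds for all large $d$. Let $(n,d)$ be admissible. Then
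$\RR^{2\nu}$ is a module over the Clifford algebra with $n$ generators of square $-1$. This gives a bilinear map
\[
\star:\RR^{n+1}\times\RR^{2\nu}\to\RR^{2\nu}\qquad\text{with}\qquad|v\star\xi'|=|v|\,|\xi'| .
\]

We start in the smaller space $V_n$. Let $(p_1,\bar p_1,p_2,\bar p_2)$ have law
$D_n(\frac n2,\frac n2,\frac n2,\frac n2)$, and put $S_j=p_j+\bar p_j$, so that $S_1+S_2=I$. By (D2) and (D3),
$p_j=g_{S_j}[1,\eta_j]$ with $\eta_1,\eta_2$ uniform on $\mathbb S^n$ and independent of each other and of $S_1$.
Choose unit vectors $\eta_j^\perp\perp\eta_j$ uniformly and independently, and define
\begin{gather*}
\eta_j'=\cos(2y_j)\,\eta_j+\sin(2y_j)\,\eta_j^\perp,\qquad p_j'=g_{S_j}[1,\eta_j'],\\
P=p_1+p_2,\qquad P'=p_1'+p_2',\\
\lambda=\det S_1-\det S_2=\tr S_1-1,\qquad \Sigma=\det S_1+\det S_2 .
\end{gather*}
\emph{We now multiply the probability measure by $|\lambda|^{2\nu}$ and normalize it.} Only
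$O(n+1)$-invariant quantities will be used, so we are free to diagonalize either $S_1$ or $P$.

\smallskip\noindent
\textbf{First description.} Let $S_1=\cos^2\underline\phi$ and $S_2=\sin^2\underline\phi$ with
$0<\phi_1<\phi_2<\pi/2$. Then $p_1=\cos\underline\phi\,[1,\eta_1]\cos\underline\phi$ and
$p_2=\sin\underline\phi\,[1,\eta_2]\sin\underline\phi$. Put
\begin{gather*}
h=\cos(\phi_1-\phi_2),\qquad h'=\cos(\phi_1+\phi_2),\qquad H=\diag(1,h,\dots,h),\\
N=\tfrac12(\eta_1+\eta_2),\qquad M=\tfrac12(\eta_1-\eta_2),
\end{gather*}
and define $N',M'$ in the same way from the $\eta'_j$. Adding entries, we find
$\lambda=hh'$, $\Sigma=(h^2+h'^2)/2$ and
\begin{equation}\label{P}
\tr P=1+\sqrt{(1-h^2)(1-h'^2)}\,M_0,\qquad \vec P=HN+\lambda H^{-1}M .
\end{equation}
The same formulas hold for $P'$ with $N',M'$. Note that $N\cdot M=N'\cdot M'=0$ and
$N\cdot M'+N'\cdot M=Y_1-Y_2$. By (D1) and the identities $\sin2\phi_1\sin2\phi_2=h^2-h'^2$ and
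$(\cos^2\phi_1-\cos^2\phi_2)^2=(1-h^2)(1-h'^2)$, the pair $(h,h')$ has density proportional to
\begin{equation}\label{hh}
|hh'|^{2\nu}(h^2-h'^2)^{n-1}\bigl((1-h^2)(1-h'^2)\bigr)^{(n-1)/2},\qquad |h'|<h<1 .
\end{equation}
It is independent of the two frames $(\eta_j,\eta_j^\perp)$.

\smallskip\noindent
\textbf{Second description.} Let $P=\cos^2\underline x$, where we now order the eigenvalues so that
$X_1>X_2$. Applying (D2) and (D3) to the blocks $(p_1,p_2)$ and $(\bar p_1,\bar p_2)$ gives
\begin{equation}\label{second}
p_{1,2}=\cos\underline x\,[1,\pm\epsilon]\cos\underline x,\qquad
\bar p_{1,2}=\sin\underline x\,[1,\pm\bar\epsilon]\sin\underline x,\qquad \epsilon,\bar\epsilon\in \mathbb S^n .
\end{equation}
Here $\lambda=\frac12(X_1-X_2)(\epsilon_0-\bar\epsilon_0)$, so the factor $|\lambda|^{2\nu}$ splits. Hence the eigenvalues of $P$ have law
$J(\beta,\beta,d)$, and $(\epsilon,\bar\epsilon)$ is independent of them with density proportional to
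$|\epsilon_0-\bar\epsilon_0|^{2\nu}$.

\smallskip
Next we pass to $V_d$. Let $(u,u')$ be an independent uniform unit vector in $\RR\times\RR^{2\nu}$ and put
$\xi=(\xi_0,\xi')=\lambda\,(u,u')$. In the first description, define $T\in V_d$ by
\begin{equation}\label{T}
\tr T=\tr P,\qquad \vec T=\bigl(HN+\xi_0H^{-1}M,\ (H^{-1}M)\star\xi'\bigr)\in\RR^{n+1}\times\RR^{2\nu},
\end{equation}
and define $T'$ likewise from $P',N',M'$. Then
\begin{equation}\label{gram}
|\vec T|=|\vec P|,\qquad|\vec T'|=|\vec P'|,\qquad
\vec T\cdot\vec T'=\vec P\cdot\vec P'+(u-1)\lambda\,(Y_1-Y_2).
\end{equation}
Finally we apply one independent Haar distributed element of $O(d+1)$ to both $T$ and $T'$. The pair $(T,T')$ is
exchangeable by the first description, and $T$ has law $B_d(b,b)$ by the second.

Let $f$ be as in \eqref{basis}, with label $\kappa$ and $|\kappa|\le l$. Given $T$, the law of $T'$ is
invariant under the stabilizer of $\vec T$. The Funk-Hecke formula therefore yields
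\begin{equation}\label{Phi}
\begin{gathered}
\EE[f(T')\mid T]=\frac{\Phi(X)}{(X_1-X_2)^j}\,\psi(\vec T),\\
\Phi(X)=\EE\bigl[(\tr P')^i(\det P')^p\,C_j(\zeta,|\vec P'|^2)\bigm| X\bigr].
\end{gathered}
\end{equation}
Here $C_j(\zeta,\rho)=\sum_rc_{jr}\zeta^{j-2r}\rho^r$ is the homogenized Gegenbauer polynomial of $\mathbb S^d$ with
$C_j(1,1)=1$, and by \eqref{gram}, in the second description,
\[
\zeta=\vec T\cdot\vec T'/|\vec T|=P'_{11}-P'_{22}+\tfrac12(u-1)(\epsilon_0-\bar\epsilon_0)(Y_1-Y_2).
\]

\begin{lemma}\label{poly}
$\Phi$ is a polynomial of degree at most $\kappa_1$ in each variable and of total degree at most $|\kappa|$, and
$\Phi(X_2,X_1)=(-1)^j\Phi(X_1,X_2)$. The coefficient $c_\kappa$ of $X_1^{\kappa_1}X_2^{\kappa_2}$ in $\Phi$ depends on $f$ only through
$\kappa$. If $j=0$, then $\Phi(1,1)=(Y_1+Y_2)^i(Y_1Y_2)^p$.
\end{lemma}

\begin{proof}
We have $p_k'=Y_kp_k+(1-Y_k)\bar p_k+\sin(2y_k)E_k$ with $E_k=g_{S_k}[0,\eta_k^\perp]$. Given
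$(p_1,\bar p_1,p_2,\bar p_2)$, the variables $E_1,E_2$ are independent and symmetric, and for $K\in V_n$ the conditional
mean of $\langle K,E_k\rangle^{2r}$ is a constant multiple of
\[
\bigl(\langle K,p_k\rangle\langle K,\bar p_k\rangle-\tfrac12\langle p_k,\bar p_k\rangle\langle K,K\rangle\bigr)^r .
\]
Indeed, by $G$-covariance we may assume $S_k=I$, and then the bracket is $\frac1{16}$ times the squared length of the
component of $\vec K$ orthogonal to $\eta_k$. So the conditional mean of a polynomial in $P'$ is a polynomial in
$p_1,\bar p_1,p_2,\bar p_2$. This assignment is $G$-equivariant and thus preserves weights.

Insert \eqref{second} into a monomial of integral weight $(k_1,k_2)$. The result is homogeneous of degree
$2k_r$ in $(\cos x_r,\sin x_r)$ for $r=1,2$. The last $n$ coordinates of $\epsilon$, and separately those of $\bar\epsilon$, may be
replaced by their negatives without changing the law. So odd powers of the cosines and sines drop out
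of the mean, and we are left with a polynomial of degree at most $k_r$ in $X_r$.

As a polynomial in $P'$, the integrand in \eqref{Phi} has only integral weights $(k_1,k_2)$ with
$k_1,k_2\le\kappa_1$ and $k_1+k_2\le|\kappa|$. This proves the degree bounds. Only the part of weight $\kappa$ contributes to
$X_1^{\kappa_1}X_2^{\kappa_2}$. Because $C_j(1,1)=1$, this part is $(P'_{11})^{\kappa_1-\kappa_2}(\det P')^{\kappa_2}$, which depends only on $\kappa$.
Interchanging the matrix indices $1$ and $2$ changes the signs of $\epsilon_0,\bar\epsilon_0$ and $\zeta$, which gives the symmetry of
$\Phi$. At $X=(1,1)$ we have $\bar p_k=0$, so the moments of $E_k$ vanish, and $P'=Y_1[1,\epsilon]+Y_2[1,-\epsilon]$ has eigenvalues $Y_1,Y_2$.
\end{proof}

The following lemma is the point where the weight $|\lambda|^{2\nu}$ and the dimension of $\xi$ have to match.

\begin{lemma}\label{div}
$\Phi$ is divisible by $(X_1-X_2)^j$.
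\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $0<\varrho<1$, define $\Phi_\varrho$ like
$\Phi$, with the additional factor $\chi(\Sigma/\varrho)$ in the mean. By the second description, $\Phi_\varrho$ is smooth on
$(0,1)^2$. At a diagonal point $X=(t,t)$ with $0<t<1$ we have $\Sigma=\frac12t(1-t)|\epsilon-\bar\epsilon|^2$, so the event
$\Sigma\le2\varrho$ has probability $O(\varrho^{n/2})$. Hence at this point the derivatives of $\Phi-\Phi_\varrho$ up to order $j$ are
$O(\varrho^{n/2-j})$. They tend to $0$ with $\varrho$ because $n>2l\ge2j$. It thus suffices to show that each $\Phi_\varrho$
vanishes to order $j$ on the diagonal.

For $g\in C_c^\infty(0,2)$ consider
\[
\mathcal I(\varepsilon)=\EE\bigl[g(\tr T)\,1_{\{|\vec T|<\varepsilon\}}\,|\vec T|^j\,\Phi_\varrho(X)\bigr].
\]
Near $\vec T=0$, the density of $(\tr T,|\vec T|)$ is $|\vec T|^d$ times a smooth positive function. If
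$\Phi_\varrho$ vanished to the exact order $r<j$, then $\mathcal I(\varepsilon)\sim c\,\varepsilon^{d+1+j+r}$ with $c\ne0$ for a suitable $g$. We show
that in fact $\mathcal I(\varepsilon)=O(\varepsilon^{d+1+2j})$.

By the addition theorem, $|\vec T|^jC_j(\zeta,|\vec T'|^2)=\sum_k\psi_k(\vec T)\psi_k(\vec T')$ with homogeneous harmonic
polynomials $\psi_k$ of degree $j$. This expression is $O(d+1)$-invariant, so we may use \eqref{T} without the final
rotation:
\[
\mathcal I(\varepsilon)=\sum_k\EE\bigl[1_{\{|\vec T|<\varepsilon\}}\,\psi_k(\vec T)\,F_k\bigr],
\]
where $F_k=g(\tr T)\chi(\Sigma/\varrho)(\tr T')^i(\det T')^p\psi_k(\vec T')$.
Since $\Sigma\le h^2$, only $h\in[\sqrt\varrho,1]$ contributes. Now $|\xi|=|hh'|$ and $\xi\in\RR^{2\nu+1}$, so the factor
$|hh'|^{2\nu}$ in \eqref{hh} is the Jacobian of polar coordinates for $\xi$. The Lebesgue density of $(h,\xi)$ is therefore proportional to
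\[
h^{-1}\bigl(h^2-|\xi|^2/h^2\bigr)^{n-1}\bigl((1-h^2)(1-|\xi|^2/h^2)\bigr)^{(n-1)/2},\qquad|\xi|<h^2 .
\]
For fixed $h$, this density, $F_k$ and $\vec T$ are smooth functions of $\xi$ and the two frames. All their derivatives depend
continuously on $h\in[\sqrt\varrho,1]$.

We have $|\vec T|^2\ge\varrho|N|^2+|\xi|^2(1-|N|^2)$. So for small $\varepsilon$, the set $\{|\vec T|\le\varepsilon\}$ is compact and
lies close to $\{N=0,\,\xi=0\}$, uniformly in $h$. On the latter set $|M|=1$, and the differential of $\vec T$ is
\[
(dN,d\xi)\mapsto\bigl(H\,dN+d\xi_0\,H^{-1}M,\ (H^{-1}M)\star d\xi'\bigr),\qquad dN\in M^\perp .
\]
It is surjective, because $H(M^\perp)=(H^{-1}M)^\perp$. Thus $\vec T$ is a proper submersion over a fixed ball around $0$. Integration
over its fibres and over $h$ gives
\[
\mathcal I(\varepsilon)=\sum_k\int_{|v|<\varepsilon}\psi_k(v)\,G_k(v)\,dv
\]
with smooth functions $G_k$ near $0\in\RR^{d+1}$. On balls around $0$, $\psi_k$ is orthogonal to all polynomials of degree
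less than $j$. Taylor's formula now gives $\mathcal I(\varepsilon)=O(\varepsilon^{d+1+2j})$.
\end{proof}

\begin{proposition}\label{function}
There is a polynomial $\varphi$ in one variable such that
\[
\EE[f(T')\mid T]=\varphi(\cL_I)f(T)
\]
for all polynomials $f$ on $V_d$ of degree at most $l$. If moreover $f\in\cS$, then $\varphi(\cL_I)f(I)=f(y)$.
\end{proposition}

\begin{proof}
Denote the left side by $\mathcal Kf(T)$. By Lemmas \ref{poly} and \ref{div}, the quotient in \eqref{Phi} is a symmetric
polynomial of degree at most $i+p$ in each variable and of total degree at most $i+2p$. In its expansion in $e_1,e_2$,
the coefficient of $e_1^ie_2^p$ is $c_\kappa$. Hence $(\mathcal K-c_\kappa)\cP_\kappa\subset\cP_{<\kappa}$. By exchangeability, $\mathcal K$ is
symmetric with respect to $B_d(b,b)$. So $\mathcal K$ acts by the scalar $c_\kappa$ on the orthogonal complement of
$\cP_{<\kappa}$ in $\cP_\kappa$, and by Lemma \ref{Llemma}, $\cL_I$ acts there by $-2\varepsilon_\kappa$. For $|\kappa|\le l$, these complements span the
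polynomials of degree at most $l$. As the $\varepsilon_\kappa$ are distinct, we can choose $\varphi$ with
$\varphi(-2\varepsilon_\kappa)=c_\kappa$. The last claim is the last statement of Lemma \ref{poly}.
\end{proof}

We now introduce $m_1$. If $m_1>d$, let $S$ have law $B_d(2b,a-b)$ and be independent of $(T,T')$; note that
$a-b=m_1/2$. If $m_1=0$, let $S=I$. Put $\widetilde T=g_ST$ and $\widetilde T'=g_ST'$.

\begin{proposition}\label{integer}
Let $(n,d)$ be admissible, and $m_1>d$ or $m_1=0$. Then
\[
\EE\bigl[g(\widetilde T)f(\widetilde T')\bigr]=\int_{A_0}g\,\tau_yf\,d\omega_m\qquad\text{for all $f,g\in\cS$ with $\deg f\le l$.}
\]
\end{proposition}

\begin{proof}
Put $U=S-\widetilde T$. By \eqref{cov} and Proposition \ref{function},
\[
\EE[f(\widetilde T')\mid \widetilde T,S]=\varphi(\cL_{\widetilde T+U})f(\widetilde T)=:F(\widetilde T,U).
\]
Here $F$ is a polynomial, and $f\mapsto F$ is the restriction of a $G$-equivariant map.

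Let $m_1>d$. By (D3), $(\widetilde T,U,I-S)$ has law $D_d(b,b,a-b)$. So $\widetilde T$ has law $B_d(b,a)$, and its eigenvalues
are distributed according to $\omega_m$. If we rotate $\widetilde T$ to $\cos^2\underline x$, then $U=\sin\underline x\,B\sin\underline x$
with an independent $B$ of law $B_d(b,a-b)$, again by (D3). For $m_1=0$ the same holds with $B=I$. The conditional mean of
$f(\widetilde T')$ given $x$ is therefore
\[
\cT f(x)=\EE\,F\bigl(\cos^2\underline x,\ \sin\underline x\,B\sin\underline x\bigr).
\]
For $f=e_1^ie_2^p$, all weights $(k_1,k_2)$ of $f$, and hence of $F$, are integral with $k_1,k_2\le i+p$ and $k_1+k_2=i+2p$.
Terms which are odd in $B_{12}$ have mean zero. As in Lemma \ref{poly}, it follows that $\cT f$ is a symmetric polynomial in $X$ and lies in
$\cS_{(i+p,p)}$. The operator $\cT$ is symmetric since $(\widetilde T,\widetilde T')$ is exchangeable, and $\cT f(0)=F(I,0)=f(y)$.
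By Lemma \ref{CGL}, $\cT=\tau_y$.
\end{proof}

To continue this identity in $m$, we write it with a domain of integration which does not depend on $n$ and $d$. Let
$D=\{w\in M_2(\RR):w^Tw<I\}$, and let $\mathbb D$ be the closed unit disc in $\RR^2$. Consider independent random variables with
the following laws.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
variable & law, or density up to a constant\\
\hline
$(k_1,k_2)\in[0,1]^2$ & $J\bigl(\frac{m_3-m_2}2-1,\ \frac{m_2}2,\ m_2\bigr)$\\
$(s_1,s_2)\in[0,1]^2$ & $J\bigl(m_2+\frac{m_3}2,\ \frac{m_1-m_3}2-1,\ m_3\bigr)$\\
$u\in[-1,1]$ & $(1-u^2)^{(m_3-m_2-3)/2}$\\
$v_1\in\mathbb D$ and $v_2\in\mathbb D$ & $(1-|v|^2)^{(m_2-2)/2}$\\
$v_3\in\mathbb D$ & $(1-|v|^2)^{(m_3-3)/2}$\\
$w\in\overline D$ & $\det(I-w^Tw)^{(m_2-4)/2}$\\
\hline
\end{tabular}
\end{center}

\smallskip\noindent
For $j=1,2$ put
\[
L_j=\begin{pmatrix}1&\cos2y_j\\0&\sin2y_j\end{pmatrix},\qquad c_j=L_j^Tv_j,\qquad A_j=L_j^TL_j-c_jc_j^T .
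\]
With $c_\pm=c_1\pm c_2$ and $W=A_1^{1/2}wA_2^{1/2}$, define a vector $t$ and a symmetric matrix $\Gamma$ by
\begin{align*}
t&=(1,1)^T+\tfrac12\sqrt{(1-k_1)(1-k_2)}\;c_-,\\
4\Gamma&=c_+c_+^T+k_1k_2\,c_-c_-^T+(k_1+k_2)(A_1+A_2)+(k_1-k_2)(W+W^T)\\
&\qquad+2u\sqrt{k_1k_2}\,(L_1^TL_1-L_2^TL_2).
\end{align*}
Finally, define points $z^{(1)},z^{(2)}$ by
\begin{equation}\label{z}
\begin{aligned}
Z_1^{(i)}+Z_2^{(i)}&=\tfrac12(s_1+s_2)\,t_i+\tfrac12(s_1-s_2)\,(\Gamma^{1/2}v_3)_i,\\
Z_1^{(i)}Z_2^{(i)}&=\tfrac14\,s_1s_2\,(t_i^2-\Gamma_{ii}).
\end{aligned}
\end{equation}

\begin{theorem}\label{explicit}
For all values of the variables in the table, $\Gamma$ is positive semidefinite and \eqref{z} defines two points of $A_0$.
For all real $m_2>2$, $m_3>m_2+1$, $m_1>m_3$ and all $f,g\in\cS$,
\begin{equation}\label{formula}
\int_{A_0}g\,\tau_yf\,d\omega_m=\EE\bigl[g(z^{(1)})f(z^{(2)})\bigr].
\end{equation}
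The same holds for $m_1=0$ and $m_3>m_2>2$ if we put $s_1=s_2=1$; then $u$ and $v_3$ do not occur.
\end{theorem}

\begin{proof}
Let first $m$ be as in Proposition \ref{integer}. The $(n+1)\times2$ matrix $(\eta_j,\eta_j')$ equals
$(\eta_j,\eta_j^\perp)L_j$. Its top row is $c_j^T$, where $v_j^T$ is the top row of $(\eta_j,\eta_j^\perp)$ and has the stated law.
Its other rows form a matrix $O_jA_j^{1/2}$ with an independent uniform orthonormal $2$-frame $O_j$ in $\RR^n$. The matrix
$w=O_1^TO_2$ is distributed like a $2\times 2$ corner of a Haar matrix in $O(n)$, and so has the stated law
\cite[Corollary 3.2]{Ro07}. Put $(k_1,k_2)=(h^2,h'^2)$ and absorb the sign of $\lambda$ into $u$. By \eqref{P} and \eqref{gram},
$t=(\tr T,\tr T')^T$, and $\Gamma$ is the Gram matrix of $\vec T,\vec T'$. The law of $(k_1,k_2)$ follows from \eqref{hh}; the
condition $k_1>k_2$ may be dropped because $w$ and $-w$ have the same law.

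After the Haar rotation, the coordinates with index $0$ of $\vec T$ and $\vec T'$ are distributed like $\Gamma^{1/2}v_3$. We may assume
$S=\diag(s_1,s_2)$, where $(s_1,s_2)$ has the stated law by (D1). Then \eqref{z} gives the traces and determinants of
$\widetilde T$ and $\widetilde T'$. So \eqref{formula} holds for these $m$ if $\deg f\le l$. The first assertion does not involve $m$. It now holds
almost everywhere, and hence everywhere by continuity.

For fixed $f,g,y$, the left side of \eqref{formula} is rational in $m$. We check that the right side is rational as well.
Averaging over $v_3$ gives a polynomial in $t,\Gamma,s_1,s_2$ which is symmetric in $s_1,s_2$. The symmetries $u\mapsto-u$ and
$(v_1,v_2)\mapsto(-v_1,-v_2)$ remove the odd powers of $\sqrt{k_1k_2}$ and $\sqrt{(1-k_1)(1-k_2)}$, and $w\mapsto-w$ makes the result
symmetric in $k_1,k_2$. So the right side is a finite linear combination of products of symmetric moments of $k$ and $s$, moments of
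$u$ and $v_3$, and joint moments of $(c_1,c_2,W)$. The first four are rational in $m$. The law of $w$ is
$O(2)$-biinvariant, and the eigenvalues of $w^Tw$ have law $J(-\frac12,\frac{m_2-4}2,1)$. Hence the mean over $w$ of a polynomial in $W$ is a
polynomial in $A_1,A_2$ with coefficients rational in $m_2$. It follows that the joint moments are rational too.

The two sides agree for every large integer $n$, for infinitely many $d$ given $n$, and for all $m_1>d$ (respectively for $m_1=0$).
Being rational, they agree identically.
\end{proof}

Thus $\delta_x*\delta_y$ is the conditional law of $z^{(2)}$ given $z^{(1)}=x$. For $m_2\le2$ the density of $w$ is not
integrable. But $w$ enters only through the three entries of $W+W^T$, and this allows us to go further.

\begin{lemma}\label{chord}
Put $Q(w)=\det(I-w^Tw)$. For a polynomial $F$ on $M_2(\RR)$, let $\langle F\rangle_s$ be the rational function of $s$ which equals
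$\int_DFQ^sdw\big/\int_DQ^sdw$ for $s>-1$. It has no poles for $s>-3/2$. If $F\ge0$ on $D$ and $F$ is constant in some
direction $w_0\ne0$, then $\langle F\rangle_s\ge0$ for all $s>-3/2$.
\end{lemma}

\begin{proof}
Let $F$ be constant in the direction $w_0$, and assume first that $w_0$ is not a multiple of an orthogonal matrix. Since
$Q(w)=\det\left(\begin{smallmatrix}I&w\\w^T&I\end{smallmatrix}\right)$, the polynomial $Q$ has only real zeros on each line meeting $D$.
Parametrize each chord of $D$ in the direction $w_0$ affinely by $r\in(-1,1)$, and write $Q=(1-r^2)R(r)$ on it. Integration of
$\frac d{dr}\bigl(r(1-r^2)^{s+1}R^s\bigr)$ over the chords gives, for $s>0$,
\begin{equation}\label{parts}
2(s+1)\int_DFQ^s\,dw=\int_DF\,(1-r^2)^{s+1}\bigl((2s+3)R^s+r(R^s)'\bigr)\,dw .
\end{equation}
We claim that the right side converges absolutely, locally uniformly for $\operatorname{Re}s>-3/2$.

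For $w\in D$ write $Q(w+tw_0)=Q(w)\prod_{i=1}^4(1-\mu_it)$ with $|\mu_1|\ge\dots\ge|\mu_4|$. In the parameter $t$, the ends of the chord
through $w$ are at distances $d_1=1/|\mu_1|$ and $d_2\ge1/|\mu_2|$. We have $1-r^2=4d_1d_2/(d_1+d_2)^2$ and
$|R'/R|\le(d_1+d_2)|\mu_2|$. So the integrand is $O(Q^{\operatorname{Re}s}|\mu_2/\mu_1|)$, and we may take $s$ real. By Landau's inequality for
the Mahler measure, $Q|\mu_1\mu_2|$ is bounded on $D$. Also $|\partial Q|\le4Q|\mu_1|$, where $\partial$ is the derivative along $w_0$. Choose
$0<\gamma<1/2$ with $s+\gamma>-1$. Then
\[
|\mu_2/\mu_1|\le|\mu_2/\mu_1|^\gamma\le C\,Q^\gamma|\partial Q|^{-2\gamma}.
\]
Write $w=O\diag(\rho_1,\rho_2)O'$ with rotations $O,O'$ and $|\rho_2|\le\rho_1<1$. The Jacobian is proportional to
$\rho_1^2-\rho_2^2\le\rho_1^2(1-\rho_2^2)$. With $g_i=\partial Q/\partial\rho_i$ we have
\[
\partial Q=C_+(g_1+g_2)\cos\psi_++C_-(g_1-g_2)\cos\psi_- .
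\]
Here $\psi_\pm$ are, up to shifts, the sum and difference of the two rotation angles, and $C_\pm\ne0$ by our assumption on $w_0$. For
$\psi,\psi_0\in[0,\pi]$ one has $|\cos\psi-\cos\psi_0|\ge\pi^{-1}|\psi-\psi_0|\sin\psi_0$. Therefore, uniformly in $|B|\le1$,
\[
\iint|\cos\psi+B\cos\psi'|^{-2\gamma}d\psi\,d\psi'\le C\int|\sin\psi'|^{-2\gamma}d\psi'<\infty .
\]
So the angular integral of $|\partial Q|^{-2\gamma}$ is $O(|g_1|^{-2\gamma})$, where $|g_1|=2\rho_1(1-\rho_2^2)$. The claim follows from
\[
\iint_{|\rho_2|\le\rho_1<1}(1-\rho_1^2)^{s+\gamma}(1-\rho_2^2)^{s+1-\gamma}\,d\rho_1d\rho_2\le C\int_0^1(1-\rho_2)^{2s+2}d\rho_2<\infty .
\]

Now let $-3/2<s<0$. As $R$ has only real zeros, $R^s$ is convex on $(-1,1)$, and hence
$\int_{-1}^1(1-r^2)^{s+1}r(R^s)'\,dr\ge0$. So the right side of \eqref{parts} is nonnegative if $F\ge0$, and positive if $F=1$. The quotient of these
two expressions is $\langle F\rangle_s$, which proves both assertions for our $F$.

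Such polynomials span all polynomials, as they include the powers of all linear forms. So $\langle\cdot\rangle_s$ is a well-defined linear
functional for $s>-3/2$. If $w_0$ is a multiple of an orthogonal matrix, choose linear maps $\pi_k\to\mathrm{id}$ such that $\pi_k^{-1}w_0$ is not. Apply the
result to $F\circ\pi_k+\varepsilon_k$ with suitable constants $\varepsilon_k\to0$, and pass to the limit.
\end{proof}

We arrive at our main result.

\begin{theorem}\label{main}
Let $q=2$ and $m_2\in\{0\}\cup[1,\infty)$. Suppose that
\[
m_1\ge m_3\ge m_2+1,\qquad\text{or that}\qquad m_1=0\ \text{ and }\ m_3\ge m_2 .
\]
Then $m$ admits a positive product formula.
\end{theorem}

\begin{proof}
The set of such $m$ is closed. So we may assume that $m_2\ne1$ and that the displayed inequalities are strict. We verify \eqref{dual}.
For $m_2>2$ it is immediate from \eqref{formula}. In the remaining cases, we use \eqref{formula} as an identity of rational functions, with the right
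side expanded into moments as in the proof of Theorem \ref{explicit}.

Let $1<m_2\le2$. All laws that occur, except that of $w$, are still probability measures. Fix $v_1,v_2$, and let $F(w)$ be the mean of
$g(z^{(1)})f(z^{(2)})$ over $k,s,u,v_3$. This is a polynomial in $W+W^T$ which is nonnegative on $D$. The linear map $w\mapsto W+W^T$ has a nontrivial
kernel, so $\langle F\rangle_{(m_2-4)/2}\ge0$ by Lemma \ref{chord}. The mean of this quantity over $v_1,v_2$ is the continued right side of \eqref{formula}.

Let $m_2=0$, that is $n=1$. Those of $k,s,u,v_3$ that occur still have probability laws. For every integer $n\ge1$, two independent uniform $2$-frames in
$\RR^{n+1}$ define a triple $(c_1,c_2,W)$: the entries of $c_j$ are the coordinates with index $0$ of $\eta_j,\eta_j'$, and $W$ consists of the inner products of
the remaining parts of $\eta_1,\eta_1'$ with those of $\eta_2,\eta_2'$. This triple comes from a point $(v_1,v_2,w)\in\mathbb D^2\times\overline D$. Its moments are
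computed by integrating polynomials in inner products successively over spheres $\mathbb S^{n-1}$ and $\mathbb S^n$. By Wick's formula, each moment is given for all
$n\ge1$ by a single rational function of $n$, whose denominator is a product of factors $n+i$ with $i\ge0$. For $n\ge4$ these are the moments used in Theorem
\ref{explicit}. So the continued right side of \eqref{formula} at $n=1$ is the mean of the nonnegative function $g(z^{(1)})f(z^{(2)})$, formed with frames in $\RR^2$.
\end{proof}

\section{Necessary conditions in arbitrary rank}\label{sec_nec}

To see how close Theorem \ref{main} is to being sharp, we compute the translation at two vertices of the alcove. Here $q\ge2$ is arbitrary.

\begin{theorem}\label{necessary}
If $m$ admits a positive product formula, then
\begin{enumerate}
\item[\rm(a)] $m_1/m_3\in\{0,1,\dots,q-2\}\cup[q-1,\infty)$,
\item[\rm(b)] $m_2\le m_3$.
\end{enumerate}
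\end{theorem}

\begin{proof}
(a) This is Gindikin's condition for the parameter $a-b$, and it arises as in \cite[Chapter VII]{FK94}. Put $[c]_k=\prod_{i=0}^{k-1}(c-i\theta)$. From \eqref{D},
\[
\mathcal De_k=-k\bigl(a+b-(k-1)\theta\bigr)e_k+(q-k+1)\bigl(b-(k-1)\theta\bigr)e_{k-1}.
\]
So $\mathcal D$ has simple spectrum on the span of $e_0,\dots,e_q$. The substitution $X\mapsto1-X$ interchanges $a$ and $b$ in $\mathcal D$. Hence the linear map
$e_k(X)/[b]_k\mapsto e_k(1-X)/[a]_k$ commutes with $\mathcal D$, and the Jacobi polynomials in this span are its eigenvectors. Evaluation at $x=0$ shows that it equals
$\tau_y$ for $y=(\frac\pi2,\dots,\frac\pi2)$. Thus $\int e_k\,d(\delta_y*\delta_y)=\binom qk[b]_k/[a]_k$, and by the Chu-Vandermonde identity
\[
0\le\int e_k(1-X)\,d(\delta_y*\delta_y)=\binom qk\sum_{i=0}^k(-1)^i\binom ki\frac{[b]_i}{[a]_i}=\binom qk\frac{[a-b]_k}{[a]_k}.
\]
So $[m_1/2]_k\ge0$ for all $k\le q$, which is (a).

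\smallskip
(b) Let $y=(\frac\pi2,0,\dots,0)$. We use the lemma of Dixon and Anderson, see \cite{An91} or \cite[Section 4.2]{Fo10}. If $\sigma_0<\dots<\sigma_q$ and
$(w_0,\dots,w_q)$ has the classical Dirichlet law with parameters $\gamma_j$, then the zeros $X_i$ of
\begin{equation}\label{chi}
\chi(z)=\Pi(z)\sum_{j=0}^q\frac{w_j}{z-\sigma_j},\qquad\Pi(z)=\prod_{j=0}^q(z-\sigma_j),
\end{equation}
interlace the $\sigma_j$ and have the density
\[
C(\gamma)\prod_{j<k}(\sigma_k-\sigma_j)^{1-\gamma_j-\gamma_k}\,|\Delta(X)|\prod_{i,j}|X_i-\sigma_j|^{\gamma_j-1}.
\]
Take $\gamma=(\beta+1,\theta,\dots,\theta,\alpha+1)$, with sum $\Theta=\beta+1+a$. Let $\sigma_0=0$, $\sigma_q=1$, and let $\sigma=(\sigma_1,\dots,\sigma_{q-1})$ have the ordered law
$J(\beta+\theta,\alpha+\theta,2\theta)$ in $q-1$ variables. Then $(X,\sigma)$ has density proportional to
\[
|\Delta(X)\Delta(\sigma)|\prod_iX_i^\beta(1-X_i)^\alpha\prod_i\prod_{j=1}^{q-1}|X_i-\sigma_j|^{\theta-1}.
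\]
A second application of the lemma shows that $X$ is distributed according to $\omega_m$, and that given $X$,
\begin{equation}\label{sigma}
\prod_{j=1}^{q-1}(z-\sigma_j)=\sum_{i=1}^qv_i\prod_{k\ne i}(z-X_k)
\end{equation}
with a Dirichlet vector $v$ with parameters $(\theta,\dots,\theta)$.

The classical operator $\cW=\sum_{j,k}w_j(\delta_{jk}-w_k)\partial_j\partial_k+\sum_j(\gamma_j-\Theta w_j)\partial_j$ on the simplex is symmetric for the law of $w$.
Put $w_*=w_2+\dots+w_q$ and $b_{k,j}=w_0^kw_*^j/\bigl((\beta+1)_k(a-\theta)_j\bigr)$. With $N=k+j$,
\begin{equation}\label{rec}
\cW b_{k,j}=k\,b_{k-1,j}+j\,b_{k,j-1}-N(N-1+\Theta)\,b_{k,j}.
\end{equation}
The functions $(1-w_0)^N/(a)_N$ obey the same recursion as the $b_{N,0}$, and $\cW$ has simple spectrum on polynomials in $w_0$. So for each $l$ there is a polynomial $\varphi$ with
\begin{equation}\label{phi}
\varphi(\cW)\,b_{N,0}=(1-w_0)^N/(a)_N\qquad(N\le l).
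\end{equation}
By \eqref{chi}, each $f\in\cS$ is a polynomial in $(w,\sigma)$. We claim that
\[
\cT f:=\EE[\varphi(\cW)f\mid X]=\tau_yf\qquad\text{for }\deg f\le l .
\]
Clearly $\cT$ is symmetric. To check triangularity, put $\deg_re_k(X)=\deg_re_k(\sigma)=\min(k,r)$. The function $\cW e_k(X)$ is a linear combination of $e_k(X)$,
$e_k(\sigma)$ and $e_{k-1}(\sigma)$. The second order part of $\cW$ is determined by
\[
\sum_{j,k}w_j(\delta_{jk}-w_k)\,\partial_j\chi(z)\,\partial_k\chi(z')=\frac{\Pi(z)\chi(z')-\Pi(z')\chi(z)}{z-z'}-\chi(z)\chi(z').
\]
In the quotient, the coefficient of $z^{q-k}z'^{\,q-k'}$ is a linear combination of the products $(e_i(\sigma)+e_{i-1}(\sigma))\,e_j(X)$ with $i+j=k+k'$ and
$\min(i,j)\le\min(k,k')$. Hence $\cW$ acts on polynomials in the $e_k(X),e_k(\sigma)$ without raising any $\deg_r$. By \eqref{sigma}, $e_k(\sigma)$ is of degree $k$ in $X$ and affine in
each $X_i$. So $\cT$ preserves the spaces $\cS_\kappa$. At $X=(1,\dots,1)$, \eqref{sigma} gives $\sigma=(1,\dots,1)$. For this $\sigma$ we have $\chi(z)=(z-1)^{q-1}(z-w_0)$, so $f$ is a
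polynomial in $w_0$ alone. By \eqref{phi}, the value of $\varphi(\cW)f$ at $w_0=1$ is the value of $f$ at $w_0=0$. That is, $\cT f(0)=f(y)$, and Lemma \ref{CGL} proves the claim.

We now evaluate $\cT f$ at $x=y$, where $X=(0,1,\dots,1)$. By \eqref{sigma}, $\sigma=(v_1,1,\dots,1)$, and $v_1$ has the beta law with parameters $\theta,(q-1)\theta$. For this $\sigma$ and
general $w$,
\[
\chi(z)=(z-1)^{q-2}\bigl(w_0(z-v_1)(z-1)+w_1z(z-1)+w_*z(z-v_1)\bigr).
\]
So the polynomials $F=e_q(X)$ and $F_*=e_2(1-X)$ become $v_1w_0$ and $(1-v_1)w_*$, while $e_3(1-X)$ becomes $0$. The point $y$ corresponds to $w_1=1$. By \eqref{rec} and induction,
the value of $\cW^rb_{k,j}$ at $w_0=w_*=0$ depends only on $r$ and $k+j$. So by \eqref{phi}, $\varphi(\cW)b_{k,j}$ takes the value $1/(a)_{k+j}$ there. As $l$ is arbitrary, we obtain
\begin{equation}\label{moments}
\int F^kF_*^j\,d(\delta_y*\delta_y)=\frac{(\theta)_k\,((q-1)\theta)_j}{(q\theta)_{k+j}}\cdot\frac{(\beta+1)_k\,(a-\theta)_j}{(a)_{k+j}}
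\end{equation}
and $\int e_3(1-X)\,d(\delta_y*\delta_y)=0$.

By positivity, $\delta_y*\delta_y$ is concentrated on the points with $x_i=0$ for $i\ge3$. There $\sqrt F+\sqrt{F_*}=\cos(x_1-x_2)\le1$, and consequently
\[
\sum_{k=0}^N\binom{2N}{2k}\int F^kF_*^{N-k}\,d(\delta_y*\delta_y)\le1\qquad\text{for all }N.
\]
For $N/3\le k\le2N/3$ and $j=N-k$, Stirling's formula shows that $\binom{2N}{2k}\asymp N^{1/2}\binom Nk^2$ and that \eqref{moments} is
$\asymp N^{\beta-\theta-1}\binom Nk^{-2}$. The sum is therefore at least a positive constant times $N^{\beta-\theta+1/2}=N^{(m_2-m_3)/2}$. This proves (b).
\end{proof}

\begin{corollary}\label{class}
Let $q=2$ and $m_2\notin(0,1)$. Assume that $m_1=0$ or $m_3-m_2\notin[0,1)$. Then $m$ admits a positive product formula if and only if
$m_2\le m_3$ and $m_1\in\{0\}\cup[m_3,\infty)$.
\end{corollary}

\begin{proof}
Combine Theorems \ref{main} and \ref{necessary}.
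\end{proof}

\section{Convolution structures on the alcove}\label{sec_conv}

Let $M_b(A_0)$ be the Banach space of bounded Borel measures on $A_0$, and put $\widehat\mu(\kappa)=\int R_\kappa\,d\mu$.

\begin{theorem}
Let $q=2$, and let $m$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[\rm(a)] The product $\mu*\mu'=\iint\delta_x*\delta_y\,d\mu(x)d\mu'(y)$ makes $M_b(A_0)$ a commutative Banach algebra with unit $\delta_0$. It preserves probability measures, and
$\delta_x*\omega_m=\omega_m$ for all $x$.
\item[\rm(b)] The nonzero continuous functions $f$ with $(\delta_x*\delta_y)(f)=f(x)f(y)$ for all $x,y$ are exactly the $R_\kappa$.
\item[\rm(c)] A sequence $(c_\kappa)$ belongs to a Markov operator $K$ on $C(A_0)$ with $KR_\kappa=c_\kappa R_\kappa$ if and only if $c_\kappa=\widehat\mu(\kappa)$ for a probability measure $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) As $\cS$ is dense in $C(A_0)$, the map $(x,y)\mapsto\delta_x*\delta_y$ is weakly continuous, and $\mu$ is determined by $\widehat\mu$. The algebraic identities follow from
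$\widehat{\mu*\mu'}=\widehat\mu\,\widehat{\mu'}$ and the orthogonality of the $R_\kappa$. The norm inequality follows from Theorem \ref{main}.

(b) Choose $\kappa$ with $c=\int fR_\kappa\,d\omega_m\ne0$. The operator $\tau_y$ extends continuously to $C(A_0)$ and remains symmetric. Hence
$f(y)c=\int(\tau_yf)R_\kappa\,d\omega_m=R_\kappa(y)c$.

(c) Given $K$, take $\mu(f)=Kf(0)$. Given $\mu$, take $K=\int\tau_y\,d\mu(y)$.
\end{proof}

\begin{remark}
For the multiplicities \eqref{RR}, these algebras are those of \cite{RR15}, since $\delta_x*\delta_y$ is unique. There they are shown to be hypergroups. We have not examined
the hypergroup axioms on the supports of the measures $\delta_x*\delta_y$ for general $m$.
\end{remark}

\end{document}
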